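\documentclass{amsart}

\usepackage{amssymb}
\usepackage[cmtip,all]{xy}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}

\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\numberwithin{equation}{section}

\newcommand{\F}{\mathbb{F}}
\newcommand{\CO}{\mathcal{O}}
\newcommand{\CP}{\mathcal{P}}
\newcommand{\ff}{\mathfrak{f}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fp}{\mathfrak{p}}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\coker}{coker}

\begin{document}

\title[A short proof of the Duursma--Mak bound]
{A short proof of the Duursma--Mak lower bound for the Ihara constant}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Let $A(q)$ be the Ihara constant of $\F_q$. Duursma and Mak bounded $A(q)$ from below by means of a numerical criterion for a wildly ramified ray class field to have an infinite class field tower. We give a short proof of their theorem, in which the input to the Golod--Shafarevich inequality comes from Artin--Schreier theory and the snake lemma. The same argument yields the sharper criterion of Ma, Xing and Xing.
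\end{abstract}

\maketitle

\section{Introduction}

Let $q=p^e$ be a power of a prime $p$, and write $N_q(g)$ for the largest number of rational places of a function field of genus $g$ with constant field $\F_q$. The growth of this number is measured by the \textit{Ihara constant}
\[
A(q)=\limsup_{g\to\infty}\frac{N_q(g)}{g}.
\]
Drinfeld and Vl\u{a}du\c{t} \cite{DV83} showed that $A(q)\leq\sqrt q-1$, and equality holds for square $q$ \cite{Iha81}. No other value is known. Over $\F_2$ and $\F_3$ the best lower bounds come from class field towers, a method that goes back to Serre \cite{Ser83}.

We use the following notation throughout. Let $k/\F_q$ be a function field of genus $g$. Let $S$ be a finite set of places $\fp$ of degrees $f_\fp$, and let $\fm=\sum_{\fp\in S}\nu_\fp\fp$ with integers $\nu_\fp\geq1$. Let $T$ be a set of $t>0$ rational places outside $S$. The ray class field $k_\fm^T$ is the largest abelian extension of $k$ of conductor at most $\fm$ in which $T$ splits completely; it is finite over $k$. Put
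\[
n_\fp=ef_\fp\Bigl(\nu_\fp-1-\Bigl\lfloor\frac{\nu_\fp-1}{p}\Bigr\rfloor\Bigr),
\qquad d_0=1+\sum_{\fp\in S}n_\fp-t.
\]
Our aim is a short proof of the main theorem of \cite{DM13}.

\begin{theorem}[Duursma--Mak]\label{thmtower}
Let $K=k_\fm^T$. Suppose that $t\leq\sum_{\fp\in S}n_\fp$ and
\begin{equation}\label{eqDM}
d_0^2\geq 2\sum_{\fp\in S}ef_\fp(\nu_\fp-1)\bigl(ef_\fp(\nu_\fp-1)+1\bigr)+4\sum_{\fp\in S}n_\fp.
\end{equation}
Then $K$ has an infinite $(T,p)$-class field tower, and
\begin{equation}\label{eqbound}
A(q)\geq\frac{t}{g-1+\frac{1}{2[K:k]}\sum_\chi\deg\ff_\chi},
\end{equation}
where the sum is over the characters $\chi$ of $\Gal(K/k)$ and $\ff_\chi$ is the conductor of $\chi$.
\end{theorem}

Since $\ff_\chi\leq\fm$, there is a version that involves no characters.

\begin{cor}\label{cortower}
Under the same hypotheses,
\begin{equation}\label{eqcrude}
A(q)\geq\frac{t}{g-1+\frac12\deg\fm}.
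\end{equation}
\end{cor}

The proof gives more at no extra cost. Let $K_0$ be the maximal elementary abelian $p$-extension of $k$ inside $k_\fm^T$.

\begin{theorem}\label{thmsharp}
Suppose that for some $\tau\in(0,1)$,
\begin{equation}\label{eqPsi}
\Psi(\tau):=1-d_0\tau+\sum_{\fp\in S}\binom{n_\fp+1}{2}\tau^2+\sum_{\fp\in S}n_\fp\tau^p\leq0.
\end{equation}
Then every field $K$ with $K_0\subseteq K\subseteq k_\fm^T$ has an infinite $(T,p)$-class field tower, and \eqref{eqbound} and \eqref{eqcrude} hold.
\end{theorem}

For $K=K_0$ and strict inequality in \eqref{eqPsi}, this is a recent theorem of Ma, Xing and Xing \cite{MXX26}. We also recover the two numerical results of \cite{DM13}, the second in a stronger form, by calculations that can be checked by hand.

\begin{theorem}\label{thmA2}
$A(2)\geq0.316999\ldots$.
\end{theorem}

\begin{theorem}\label{thmA3}
$A(3)\geq63/127=0.496062\ldots$.
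\end{theorem}

The bound for $A(3)$ stated in \cite{DM13} is $0.492876\ldots$, and a gap in its derivation was pointed out in \cite{MXX26}. We claim no numerical record: \cite{MXX26} obtains $A(2)\geq0.317779\ldots$ and $A(3)\geq0.496074\ldots$.

Theorem \ref{thmtower} builds on the thesis of Kuhnt \cite{Kuh02}, who applied the Golod--Shafarevich inequality to the Galois group of the tower over $k$ instead of over $K$. We do the same. In \cite{DM13} the relations of this group are counted by solving embedding problems and then removing, in several stages, the ramification that the solutions introduce. The proof in \cite{MXX26} uses embedding problems, central class field theory and a Zassenhaus filtration on $H^2$.

Here a single index formula, Proposition \ref{propindex}, counts both generators and relations. Its only global input is that the cokernel of the principal parts map is finite. The tower is then constructed without a reciprocity law, a duality theorem or higher ramification groups. Two further ideas are borrowed. Bounding relations by the cokernel of a localization map goes back to Shafarevich and Koch \cite[Chapter 11]{Koc02}. Controlling wild ramification by dividing out local commutators and $p$-th powers is the cutting method that Hajir, Maire and Ramakrishna developed for number fields \cite{HMR21,HMR20}.

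Section \ref{seccft} collects standard facts. The generator rank is estimated in Section \ref{secd} and the relation rank in Section \ref{secr}. Section \ref{secA} contains the construction of the tower and the two examples.

\section{Class field towers and pro-$p$ groups}\label{seccft}

Let $k\subseteq K\subseteq k_\fm^T$. The \textit{$(T,p)$-class field tower} of $K$ is obtained by passing repeatedly to the maximal unramified abelian $p$-extension in which the places above $T$ split completely. Finite $p$-groups are solvable, so the union of the tower contains every unramified Galois pro-$p$ extension of $K$ in which these places split completely.

A subfield of the union of degree $n$ over $K$ has constant field $\F_q$, at least $nt[K:k]$ rational places, and genus $1+n(g(K)-1)$. If the tower is infinite, it follows that $g(K)>1$ and $A(q)\geq t[K:k]/(g(K)-1)$. By the conductor-discriminant formula
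\begin{equation}\label{eqcd}
2g(K)-2=[K:k](2g-2)+\sum_\chi\deg\ff_\chi,
\end{equation}
this is \eqref{eqbound}. Thus we only have to prove that the tower is infinite.

Subgroups of pro-$p$ groups are taken to be closed, and homomorphisms to be continuous. Dimensions are over $\F_p$, and $H^i(G)=H^i(G,\F_p)$. A minimal presentation of a pro-$p$ group $G$ has $d(G)=\dim H^1(G)$ generators and $r(G)=\dim H^2(G)$ relations \cite[I, \S4]{Ser02}.

An element $\rho$ of a free pro-$p$ group $F$ has \textit{depth} at least $w$ if $\rho-1$ lies in the $w$-th power of the augmentation ideal of $\F_p[[F]]$. Commutators and the relations of a minimal presentation have depth at least $2$, and $p$-th powers have depth at least $p$. We use the Golod--Shafarevich theorem in Vinberg's form; see \cite{Vin65} or \cite[\S1.2]{HMR20}.

\begin{theorem}[Golod--Shafarevich]\label{thmGS}
Let $G$ be a pro-$p$ group presented by $d$ generators and by relations of depths at least $w_1,\dots,w_r\geq2$. If $1-d\tau+\sum_i\tau^{w_i}\leq0$ for some $\tau\in(0,1)$, then $G$ is infinite.
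\end{theorem}

\section{An index formula and the generator rank}\label{secd}

\subsection{Artin--Schreier characters}

For a field $F$ of characteristic $p$, let $\Gamma_F$ be the Galois group of its maximal $p$-extension, and let $\wp(a)=a^p-a$. Artin--Schreier theory \cite[II, \S2.2]{Ser02} gives
\begin{equation}\label{eqAS}
H(F):=\Hom(\Gamma_F,\F_p)=F/\wp F,\qquad H^2(\Gamma_F)=0.
\end{equation}

Let $k_\fp=\kappa((\pi))$ be a completion of $k$, with valuation ring $\CO_\fp$. Each class in $H(k_\fp)$ is uniquely a finite sum
\[
a_0+\sum_{i>0,\ p\nmid i}a_i\pi^{-i},\qquad a_0\in\kappa/\wp\kappa\cong\F_p,\quad a_i\in\kappa.
\]
The character is unramified if there is no pole, and otherwise its conductor exponent is one more than the order of the pole (see \cite[Proposition 3.7.8]{Sti09}). So the unramified characters form a line $U_\fp$, which is the image of $\CO_\fp$. For $\fp\in S$, the characters of conductor exponent at most $\nu_\fp$ form a space $B_\fp\supseteq U_\fp$ of dimension $1+n_\fp$.

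\subsection{The index formula}

The \textit{index} of a linear map with finite kernel and cokernel is $\dim\ker-\dim\coker$. The next statement is an analogue in characteristic $p$ of the Greenberg--Wiles formula \cite[(8.7.9)]{NSW08}, but its proof is elementary.

\begin{prop}\label{propindex}
For each place $\fp$ of $k$ let $C_\fp\subseteq H(k_\fp)$ be a finite subspace, with $C_\fp=U_\fp$ for almost all $\fp$. Then the localization map
\[
\lambda_C:H(k)\longrightarrow\bigoplus_\fp H(k_\fp)/C_\fp
\]
has finite kernel and cokernel, and its index is $1+\sum_\fp(\dim C_\fp-1)$.
\end{prop}

\begin{proof}
Enlarging one $C_\fp$ by one dimension composes $\lambda_C$ with a surjection whose kernel is a line. This does not affect finiteness, and it adds $1$ both to the index and to its asserted value. So we may assume that $C_\fp=U_\fp$ for all $\fp$.

Let $\CP=\bigoplus_\fp k_\fp/\CO_\fp$ be the space of principal parts. If $a$ has a pole then so does $\wp(a)$, so $\wp$ is injective on $\CP$. We obtain a commutative diagram with exact rows
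\[
\xymatrix{
0\ar[r] & k/\F_p\ar[r]^-{\wp}\ar[d]^{\alpha'} & k\ar[r]\ar[d]^{\alpha} & H(k)\ar[r]\ar[d]^{\lambda_U} & 0\\
0\ar[r] & \CP\ar[r]^-{\wp} & \CP\ar[r] & \bigoplus_\fp H(k_\fp)/U_\fp\ar[r] & 0,
}
\]
where $\alpha$ and $\alpha'$ send a function to its principal parts. The kernel of $\alpha$ is $\F_q$, and its cokernel is finite, of order $q^g$, by the Riemann--Roch theorem \cite[\S1.5]{Sti09}. The map $\alpha'$ has the same cokernel, and its kernel is $\F_q/\F_p$. By the snake lemma, $\lambda_U$ has finite kernel and cokernel, and its index is the index of $\alpha$ minus that of $\alpha'$. This difference is $1$.
\end{proof}

\subsection{The generator rank}

Put $B_\fp=0$ for $\fp\in T$ and $B_\fp=U_\fp$ for $\fp\notin S\cup T$. Then $V=\ker\lambda_B$ consists of the characters of conductor at most $\fm$ that split at $T$. In other words, $V$ is the character group of $\Gal(K_0/k)$. Proposition \ref{propindex} gives
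\begin{equation}\label{eqd}
d:=\dim V\geq1+\sum_{\fp\in S}n_\fp-t=d_0.
\end{equation}

\section{Upper bound for the relation rank}\label{secr}

Let $V_\fp$ be the image of $V$ in $H(k_\fp)$, and put $m_\fp=\dim\,(U_\fp+V_\fp)/U_\fp$. This quotient is dual to the inertia group of $\fp$ in $K_0/k$, which therefore has order $p^{m_\fp}$. We have $m_\fp\leq n_\fp$ for $\fp\in S$, and $m_\fp=0$ otherwise. From now on take
\[
C_\fp=0\quad(\fp\in T),\qquad C_\fp=U_\fp+V_\fp\quad(\fp\notin T).
\]
As $V_\fp\subseteq C_\fp\subseteq B_\fp$, the kernel of $\lambda_C$ is again $V$. By Proposition \ref{propindex},
\begin{equation}\label{eqcoker}
\dim\coker\lambda_C=d+t-1-\sum_{\fp\in S}m_\fp.
\end{equation}

\subsection{Local generators}

Write $\Gamma=\Gamma_k$ and $\Gamma_\fp=\Gamma_{k_\fp}$. A choice of prolongation of $\fp$ gives a homomorphism $\Gamma_\fp\to\Gamma$, and we use the same letter for an element and its image. The inertia subgroup $I_\fp\subseteq\Gamma_\fp$ has quotient $\Gamma_\fp/I_\fp\cong\mathbb{Z}_p$.

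Extend a basis of $U_\fp$ to one of $U_\fp+V_\fp$, and then to one of $H(k_\fp)$. The dual basis is a sequence tending to $1$ in the Frattini quotient of $\Gamma_\fp$. Its terms after the first annihilate $U_\fp$, so they lie in the image of $I_\fp$. Surjections of profinite groups have continuous sections \cite[I, \S1.2]{Ser02}, so the dual basis lifts to a sequence tending to $1$,
\[
\sigma_\fp\in\Gamma_\fp,\qquad x_{\fp,1},x_{\fp,2},\ldots\in I_\fp.
\]
These elements generate $\Gamma_\fp$, since they generate its Frattini quotient. Moreover,
\begin{equation}\label{eqinertia}
I_\fp\text{ is the normal closure in $\Gamma_\fp$ of the }x_{\fp,i}.
\end{equation}
Indeed, the quotient by this normal closure is procyclic, so its surjection onto $\Gamma_\fp/I_\fp\cong\mathbb{Z}_p$ is an isomorphism.

Let $Y_\fp$ consist of the $x_{\fp,i}$ with $i>m_\fp$, together with $\sigma_\fp$ if $\fp\in T$, and let $Y$ be the disjoint union of all the $Y_\fp$. By construction, evaluation of characters identifies $\bigoplus_\fp H(k_\fp)/C_\fp$ with the space $\F_p^{(Y)}$ of finitely supported functions on $Y$. Under this identification, $\lambda_C$ is evaluation on $Y$.

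\subsection{Global relations}

Let $N$ be the normal closure of $Y$ in $\Gamma$, and put $G_0=\Gamma/N$.

\begin{prop}\label{proprel}
We have $H^1(G_0)=V$ and $r(G_0)\leq d+t-1-\sum_{\fp\in S}m_\fp$.
\end{prop}

\begin{proof}
The characters of $\Gamma$ that vanish on $Y$ form $\ker\lambda_C=V$, which is the first claim. Since $H^2(\Gamma)=0$ by \eqref{eqAS}, the inflation-restriction sequence ends in
\[
H(k)\xrightarrow{\ \mathrm{res}\ }H^1(N)^\Gamma\longrightarrow H^2(G_0)\longrightarrow0.
\]
A $\Gamma$-invariant character of $N$ is determined by its values on $Y$. Almost all of these values are zero, because an open normal subgroup of $\Gamma$ contains the image of $I_\fp$ for almost all $\fp$, and contains almost all of each $Y_\fp$. So evaluation embeds $H^1(N)^\Gamma$ in $\F_p^{(Y)}$, and its composite with $\mathrm{res}$ is $\lambda_C$. Hence $H^2(G_0)$ embeds in $\coker\lambda_C$, and \eqref{eqcoker} applies.
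\end{proof}

\section{Lower bounds for the Ihara constant}\label{secA}

\subsection{The tower and the proofs of Theorems \ref{thmsharp} and \ref{thmtower}}

\begin{proof}[Proof of Theorem \ref{thmsharp}]
Let $G=\Gal(M/k)$ be the quotient of $G_0$ obtained by imposing, for each $\fp\in S$,
\begin{itemize}
\item the $\binom{m_\fp+1}{2}$ relations saying that $\sigma_\fp,x_{\fp,1},\dots,x_{\fp,m_\fp}$ commute;
\item the $m_\fp$ relations $x_{\fp,i}^p=1$, for $1\leq i\leq m_\fp$.
\end{itemize}
The characters in $V$ vanish on commutators and $p$-th powers, so $K_0\subseteq M$. A place $\fp\in T$ splits completely in $M$, because $Y_\fp$ generates $\Gamma_\fp$. For every place $\fp$, \eqref{eqinertia} shows that the image of $I_\fp$ in $G$ is generated by $m_\fp$ commuting elements of order dividing $p$. Its order is thus at most $p^{m_\fp}$, which is already the ramification index of $\fp$ in $K_0$. Therefore $M/K_0$ is unramified.

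By Proposition \ref{proprel}, $G$ has a presentation with $d$ generators, at most
\[
d+t-1-\sum_{\fp\in S}m_\fp+\sum_{\fp\in S}\binom{m_\fp+1}{2}=d+t-1+\sum_{\fp\in S}\binom{m_\fp}{2}
\]
relations of depth at least $2$, and $\sum_{\fp\in S}m_\fp$ further relations of depth at least $p$. For $0<\tau<1$ the expression
\[
1-d\tau+\Bigl(d+t-1+\sum_{\fp\in S}\binom{m_\fp}{2}\Bigr)\tau^2+\sum_{\fp\in S}m_\fp\tau^p
\]
decreases with $d$ and increases with each $m_\fp$. By \eqref{eqd} it is at most its value at $d=d_0$ and $m_\fp=n_\fp$. That value is $\Psi(\tau)\leq0$, since $d_0+t-1=\sum n_\fp$. So $G$ is infinite by Theorem \ref{thmGS}.

Now let $K_0\subseteq K\subseteq k_\fm^T$. Then $MK/K$ is an infinite unramified Galois pro-$p$ extension in which the places above $T$ split completely. By Section \ref{seccft}, the tower of $K$ is infinite and \eqref{eqbound} holds. This implies \eqref{eqcrude}.
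\end{proof}

\begin{proof}[Proof of Theorem \ref{thmtower} and Corollary \ref{cortower}]
Since $n_\fp\leq ef_\fp(\nu_\fp-1)$, inequality \eqref{eqDM} gives
\begin{equation}\label{eqR}
d_0^2\geq4R,\qquad\text{where }R=\sum_{\fp\in S}\Bigl(\binom{n_\fp+1}{2}+n_\fp\Bigr).
\end{equation}
From $\sum n_\fp\geq t\geq1$ we get $d_0\geq1$ and $R\geq2$, so $d_0>2$. For $\tau=2/d_0$ we find $\Psi(\tau)\leq1-d_0\tau+R\tau^2=4R/d_0^2-1\leq0$, and Theorem \ref{thmsharp} applies.
\end{proof}

\subsection{The bounds for $A(2)$ and $A(3)$}

We follow \cite[Section 5]{DM13} in the construction of both base fields, and in the choice of $S$ for $q=2$. In each case $k$ is an elementary abelian $p$-extension of a field $E$ of small genus. Above an unramified place of $E$ of degree $f$, the places of $k$ all have degree $pf$ or all have degree $f$. Replacing one place of degree $pf$ in $S$ by $p$ places of degree $f$, with the same $\nu_\fp$, preserves $d_0$ and $\deg\fm$, and it lowers $\Psi(\tau)$ and $\sum f_\fp(1-2^{-f_\fp})$. We may therefore compute as if the degree were $pf$ whenever we have not determined it.

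\begin{proof}[Proof of Theorem \ref{thmA2}]
Let $E=\F_2(x,y)$ with $y^2+(x^3+x+1)y=x^2+x$. It has genus $2$, six rational places and no place of degree $2$. The numerator of its zeta function is therefore $1+3z+5z^2+6z^3+4z^4$, so it has $1$, $1$ and $6$ places of degrees $3$, $4$ and $5$.

Take two places $P,P'$ of degree $5$. By \eqref{eqd} applied to $E$, there is an elementary abelian extension $k/E$ of degree $2^{1+10-6}=32$ and conductor at most $2P+2P'$ in which the rational places split completely. This gives $t=192$, and $g-1\leq32+31\cdot10=342$ by \eqref{eqcd}. A quadratic subextension unramified at $P$ or at $P'$ would have $12$ rational places and genus at most $8$, whereas $N_2(g')\leq11$ for $g'\leq8$ \cite{Ser83}. So $P$ and $P'$ are totally ramified.

Let $S$ consist of the two places of degree $5$ above $P$ and $P'$, together with $16$, $15$ and $4$ places of degrees $6$, $8$ and $10$ lying above unramified places of degrees $3$, $4$ and $5$. Take all $\nu_\fp=2$. Then $n_\fp=f_\fp$, $\sum f_\fp=266$ and $d_0=75$, while
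\[
R=2\cdot20+16\cdot27+15\cdot44+4\cdot65=1392<75^2/4.
\]
So \eqref{eqR} holds, and Theorem \ref{thmsharp} applies to $K=K_0$. The proportion of characters of $\Gal(K_0/k)$ that ramify at $\fp\in S$ is $1-2^{-m_\fp}\leq1-2^{-f_\fp}$. Hence
\[
A(2)\geq\frac{192}{342+266-\frac{10}{2^5}-\frac{96}{2^6}-\frac{120}{2^8}-\frac{40}{2^{10}}}=0.316999\ldots.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmA3}]
Let $E=\F_3(x,y)$ with $y^2=x^3-x+1$. It has genus $1$, seven rational places and no place of degree $2$, and the zero divisor of $y$ is a place of degree $3$. The functions
\[
w=(x-1)y-x^2-x,\qquad u=x^4+x^3-(x-1)y
\]
have poles only at infinity, of orders $5$ and $8$. Since $w$ has no rational zero, its zero divisor is a place $P$ of degree $5$. The norm of $u$ to $\F_3(x)$ is $x^8-x^7+x^6-x^5-x^4-1$. This polynomial is irreducible, because modulo it $x^{3^8}\equiv x$ while $x^{3^4}\equiv x^6-x^5+x^3-x^2$. So the zero divisor of $u$ is a place $Q$ of degree $8$.

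By \eqref{eqd} there is an elementary abelian extension $k/E$ of degree $3^{1+10-7}=81$ and conductor at most $3P$ in which the rational places split completely. This gives $t=567$ and $g-1\leq80\cdot15/2=600$. Expanding, we find
\[
u+w^3=x^3(y-1)^2(y+1).
\]
The right side has only rational zeros and poles. Thus $u/(u+w^3)$ is congruent to $1$ modulo $3P$, and its divisor is $Q$ plus a combination of rational places. By Artin reciprocity, $Q$ splits into $81$ places of degree $8$ in $k$.

Let $S$ consist of $43$ of these places and two places of degree $9$ above the zero of $y$, and take all $\nu_\fp=3$. Then $n_\fp=2f_\fp$, $\sum f_\fp=362$ and
\[
\Psi(\tau)=1-158\tau+6190\tau^2+724\tau^3,\qquad\Psi(1/79)=-3305/79^3<0.
\]
Theorem \ref{thmsharp} gives $A(3)\geq567/(600+543)=63/127$.
\end{proof}

\begin{remark}
We close by comparing the two ways of counting relations. Section 4 of \cite{DM13} starts from classes in $H^2$ of a finite Galois group and builds unramified extensions from them. This requires following the $p$-rank through every ramification break, with correction terms $\Delta_{S,\nu}$ that change along the way. Above, the unwanted inertia is divided out all at once, and the cost is the cokernel of $\lambda_C$. We never need to know its size. By the index formula, each extra relation comes with an extra generator, and since $\tau^2<\tau$ such a pair can only help.
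\end{remark}

\begin{thebibliography}{99}

\bibitem{DV83}
V.~G. Drinfeld and S.~G. Vl\u{a}du\c{t}, \emph{The number of points of an algebraic curve}, Funct. Anal. Appl. \textbf{17} (1983), 53--54.

\bibitem{DM13}
I.~Duursma and K.-H. Mak, \emph{On lower bounds for the Ihara constants $A(2)$ and $A(3)$}, Compos. Math. \textbf{149} (2013), 1108--1128; arXiv:1102.4127.

\bibitem{HMR21}
F.~Hajir, C.~Maire and R.~Ramakrishna, \emph{Cutting towers of number fields}, Ann. Math. Qu\'ebec \textbf{45} (2021), 321--345; arXiv:1901.04354.

\bibitem{HMR20}
F.~Hajir, C.~Maire and R.~Ramakrishna, \emph{Infinite class field towers of number fields of prime power discriminant}, Adv. Math. \textbf{373} (2020), 107318; arXiv:1904.07062.

\bibitem{Iha81}
Y.~Ihara, \emph{Some remarks on the number of rational points of algebraic curves over finite fields}, J. Fac. Sci. Univ. Tokyo Sect. IA Math. \textbf{28} (1981), 721--724.

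\bibitem{Koc02}
H.~Koch, \emph{Galois theory of $p$-extensions}, Springer, Berlin, 2002.

\bibitem{Kuh02}
T.~Kuhnt, \emph{Generalizations of Golod--Shafarevich and applications}, Ph.D. thesis, University of Illinois at Urbana-Champaign, 2002.

\bibitem{MXX26}
L.~Ma, C.~Xing and Z.~Xing, \emph{Zassenhaus filtrations and Golod--Shafarevich methods for Ihara constants}, preprint (2026), arXiv:2610.33649.

\bibitem{NSW08}
J.~Neukirch, A.~Schmidt and K.~Wingberg, \emph{Cohomology of number fields}, 2nd ed., Springer, Berlin, 2008.

\bibitem{Ser83}
J.-P. Serre, \emph{Sur le nombre des points rationnels d'une courbe alg\'ebrique sur un corps fini}, C. R. Acad. Sci. Paris S\'er. I Math. \textbf{296} (1983), 397--402.

\bibitem{Ser02}
J.-P. Serre, \emph{Galois cohomology}, Springer, Berlin, 2002.

\bibitem{Sti09}
H.~Stichtenoth, \emph{Algebraic function fields and codes}, 2nd ed., Springer, Berlin, 2009.

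\bibitem{Vin65}
E.~B. Vinberg, \emph{On the theorem concerning the infinite-dimensionality of an associative algebra}, Izv. Akad. Nauk SSSR Ser. Mat. \textbf{29} (1965), 209--214.

\end{thebibliography}

\end{document}
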